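# Marked flipclasses determine the $\widetilde R$-polynomials of symmetric groups in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito and Marietti split the coefficient of $q^h$ in a Kazhdan–Lusztig $\widetilde R$-polynomial of $S_n$ into contributions $c(F)$ of flipclasses $F$. They showed that $c(F)$ depends only on the unlabelled flipclass when $h\le 6$. We prove, for every $h$, that $c(F)$ is determined by the flipgraph of $F$ together with one marked edge on each two-coloured 10-cycle, and we give a recipe for computing it. The marks can be read off from Bruhat order or from lengths. Hence combinatorial invariance in symmetric groups holds for each flipclass separately. The proof is elementary and uses no computer calculation.

## 1. Introduction

The Bruhat graph of $S_n$ has an edge $x\to (i\,j)x$, for $i<j$, whenever $i$ precedes $j$ in the one-line notation of $x$. We label this edge by the root $\varepsilon_i-\varepsilon_j\in\mathbb R^n$, abbreviated $ij$. Its height is $\operatorname{ht}(ij)=j-i$.

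An *$h$-path* is a directed path $\Gamma=(x_0\to\cdots\to x_h)$. Its labels are denoted $\alpha_1(\Gamma),\dots,\alpha_h(\Gamma)$. By Dyer [D2], the coefficient $[q^h]\widetilde R_{u,v}$ is the number of $h$-paths from $u$ to $v$ whose labels increase in a fixed reflection order.

Two permutations are joined by either no 2-paths or exactly two. So for $1\le i<h$ there is a unique path $f_i\Gamma$ that differs from $\Gamma$ exactly in $x_i$. An orbit $F$ of the *flips* $f_1,\dots,f_{h-1}$ is an *$h$-flipclass*. The number $c(F)$ of increasing paths in $F$ does not depend on the reflection order [EM, Theorem 4.1]. Thus
$$[q^h]\widetilde R_{u,v}=\sum_F c(F),\tag{1}$$
where $F$ runs over the $h$-flipclasses from $u$ to $v$.

The *flipgraph* of $F$ has vertex set $F$ and an edge of colour $i$ between $\Gamma$ and $f_i\Gamma$. Isomorphisms of flipgraphs preserve colours. Such an isomorphism is *combinatorial* if it is induced by a bijection between the permutations occurring on the paths. The *flip conjecture* [EM, Conjecture 8.1] says that combinatorial isomorphisms preserve $c$.

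### Previous results

* Esposito and Marietti [EM] proved the flip conjecture for $h\le6$. This gives a recipe for $[q^h]\widetilde R_{u,v}$, $h\le 6$, in terms of the poset $[u,v]$.
* Esposito, Marietti and Stella [EMS] proved it for $h\le7$ in type $A$ and for $h\le6$ in Weyl groups. Both papers are computer-assisted.
* Esposito, Marietti and Paolini [EMP] introduced flipgraphs. They showed that in Weyl groups $c(F)=1$ exactly when every two-coloured cycle has length at most 8. This settles the case $c(F)=1$.
* For the sum (1), Barkley, Gaetz and Lam [BGL] proved poset invariance when $h=\ell(v)-\ell(u)-2$. A preprint of OpenAI [O] then proved the full Combinatorial Invariance Conjecture for all Coxeter groups, using moment-graph sheaves. Gao, Gui, Zeng and Zhang [GGZZ] gave another proof, using Chow rings.

The invariance theorems of [O] and [GGZZ] require an isomorphism of whole intervals, and they concern the sum (1), not its terms.

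### New results

Call an orbit of $\langle f_i,f_{i+1}\rangle$ with ten elements a *pentagon*. On its paths, $x_i$ takes five values $r_j$ and $x_{i+1}$ takes five values $s_j$. Index them by $j\in\mathbb Z/5$ so that the edges used are $r_j\to s_{j\pm2}$. By Lemma 7 below, the indices can be chosen, uniquely up to $j\mapsto-j$, so that in Bruhat order
$$r_j<s_j\quad(j=0,\pm1),\qquad r_j>s_j\quad(j=\pm2).\tag{2}$$
We *mark* the flipgraph edge joining the two paths of the pentagon through $r_0$. The *marked flipgraph* is the flipgraph together with this choice of one edge for each pentagon.

**Theorem 1.** *For every $h\ge1$ and every $h$-flipclass $F$ of a symmetric group, $c(F)$ depends only on the isomorphism class of the marked flipgraph of $F$. It is computed from that graph by the recipe at the end of Section 5.*

**Corollary 2.** *Let $\varphi:F\to F'$ be an isomorphism of flipgraphs of $h$-flipclasses of symmetric groups. Then $c(F)=c(F')$ in each of the following cases.*

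*(a) The map $\varphi$ preserves the numbers $\ell(x_i)-\ell(x_0)$ along every path.*

*(b) The map $\varphi$ is combinatorial, and the underlying bijection preserves Bruhat order.*

*In both cases $F$ and $F'$ also have the same number of paths with each descent set, for any choices of reflection orders.*

**Corollary 3.** *Let $[u,v]$ and $[u',v']$ be intervals in symmetric groups.*

*(a) A poset isomorphism $[u,v]\to[u',v']$ carries each flipclass $F$ to a flipclass $F'$ with $c(F')=c(F)$.*

*(b) Let $B_h(u,v)$ be the directed graph formed by the union of the $h$-paths from $u$ to $v$, with each vertex $x$ given the weight $\ell(x)-\ell(u)$. If $B_h(u,v)\cong B_h(u',v')$, then $[q^h]\widetilde R_{u,v}=[q^h]\widetilde R_{u',v'}$.*

For symmetric groups, Corollary 3 strengthens the theorem of [O, GGZZ] in two ways. Part (a) gives invariance of each term of (1). Part (b) needs only the paths of one length, instead of the whole interval. Our proof is independent of those papers.

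We do not prove that the marks can always be dropped, so the flip conjecture in its original form remains open. We do obtain one more unconditional case.

**Proposition 4.** *If $h$ is even and the flip conjecture holds in all lengths below $h$, then it holds in length $h$. In particular, by [EMS], it holds for $h\le8$.*

**Method.** We attach a vector space $I_F\subseteq\mathbb R^F$ to $F$ and show that the marked flipgraph determines it (Sections 2–4). We then compute $c(F)$ by moving along lines in $I_F$ (Section 5). This last step is modelled on line shellings [BM] and on wall-crossing for multi-polytopes [HM], though no result of those papers is used.

## 2. A basis attached to each path

We use two elementary facts about the Bruhat graph.

* Suppose that only the letters in a set $E$ are being transposed. Deleting the other letters identifies the relevant coset with the Bruhat graph of $S_{|E|}$, compatibly with linear relations among labels.
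* The map $x\mapsto xw_0$ reverses edges and keeps labels. The map $x\mapsto w_0xw_0$ preserves edges and acts linearly on labels.

Write $\Gamma_{[i,j]}$ for the subpath formed by edges $i,\dots,j$. Its flipclass is identified with the orbit of $\Gamma$ under $f_i,\dots,f_{j-1}$. So the marked flipgraph of $F$ determines those of the flipclasses of all subpaths.

**Lemma 5.** *Let a 2-path have labels $(\alpha,\beta)$, and let its flip have labels $(\alpha',\beta')$. Then these two pairs are bases of the same plane, and $\alpha'\in\beta+\mathbb Z\alpha$.*

*Proof.* The two transpositions are distinct. If they are disjoint, the flip exchanges the labels. Otherwise we are in $S_3$. With $\{\lambda,\nu\}=\{12,23\}$, the two label sequences are then either $(\lambda,\lambda+\nu)$ and $(\nu,\lambda)$, or $(\lambda+\nu,\nu)$ and $(\nu,\lambda)$. ∎

For an $h$-path $\Gamma$, let $V_\Gamma$ be a real vector space with basis $e_1,\dots,e_h$. Define $\pi:V_\Gamma\to\mathbb R^n$ by $\pi(e_i)=\alpha_i(\Gamma)$.

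By Lemma 5 there is a unique isomorphism $V_{f_i\Gamma}\to V_\Gamma$ that fixes $e_j$ for $j\ne i,i+1$, preserves $\langle e_i,e_{i+1}\rangle$, and commutes with $\pi$. We use it to *identify* $V_{f_i\Gamma}$ with $V_\Gamma$.

The identifications in the two directions are mutually inverse. For $|i-j|\ge2$, the flips $f_i$ and $f_j$ involve disjoint pairs of edges. They therefore commute, and so do the corresponding identifications. We make no assumption about other closed walks in the flipgraph.

Define vectors in $V_\Gamma$ by
$$y_1(\Gamma)=e_1,\qquad y_j(\Gamma)=y_{j-1}(f_{j-1}\Gamma)\quad(2\le j\le h).$$
Lemma 5 and induction give $y_j(\Gamma)\in e_j+\langle e_1,\dots,e_{j-1}\rangle$, so the $y_j(\Gamma)$ form a basis. The vector $y_j(\Gamma)$ depends only on $\Gamma_{[1,j]}$, and
$$\pi y_j(\Gamma)=\alpha_1(f_1f_2\cdots f_{j-1}\Gamma).\tag{3}$$

For a path $\Gamma$ of length $h\ge3$, define numbers $A_k(\Gamma)$ and $a(\Gamma)$ by
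$$y_h(f_{h-2}\Gamma)=y_h(\Gamma)+\sum_{k=1}^{h-1}A_k(\Gamma)\,y_k(\Gamma),\qquad a(\Gamma)=A_1(\Gamma).$$
The function $a$ encodes all the identifications.

**Lemma 6.** *(a) We have $A_k(\Gamma)=a(\Gamma_{[k,h]})$ for $k\le h-2$, and $A_{h-1}(\Gamma)=-a\big(f_1(\Gamma_{[h-2,h]})\big)$.*

*(b) For every flip $f_i$,*
$$y_j(f_i\Gamma)=\begin{cases}y_j(\Gamma)&j<i,\\ y_{i+1}(\Gamma)&j=i,\\ y_i(\Gamma)&j=i+1,\\ y_j(\Gamma)+\sum_{k=1}^{i+1}A_k(\Delta)\,y_k(\Gamma)&j\ge i+2,\end{cases}\tag{4}$$
*where $\Delta=(f_{i+2}\cdots f_{j-1}\Gamma)_{[1,i+2]}$. The product of flips is empty when $j=i+2$.*

*Proof.* (a) Modulo $\langle e_1,\dots,e_{k-1}\rangle$, the vector $y_j(\Gamma)$ with $j\ge k$ becomes $y_{j-k+1}(\Gamma_{[k,h]})$. This follows by induction on $j$, starting from $y_k\equiv e_k$. It proves the first formula and reduces the second to $h=3$. For $h=3$, exchange the roles of $\Gamma$ and $f_1\Gamma$ in the definition, noting that $f_1$ exchanges $y_1$ and $y_2$.

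(b) The cases $j\le i+2$ follow from the definitions. For $j>i+2$, put $\Gamma'=f_{j-1}\Gamma$. Since $f_{j-1}$ commutes with $f_i$,
$$y_j(f_i\Gamma)-y_j(\Gamma)=y_{j-1}(f_i\Gamma')-y_{j-1}(\Gamma').$$
Also $y_k(\Gamma')=y_k(\Gamma)$ for $k\le i+1$. Now induct on $j$. ∎

## 3. Flipclasses of length three

Let $C$ be a 3-flipclass from $u$ to $v$. Its flipgraph is a cycle of length $2k$ with $k\ge2$. The paths with a given $x_1$ form one $f_2$-orbit, and those with a given $x_2$ form one $f_1$-orbit. So $x_1$ takes $k$ distinct values $r_j$ and $x_2$ takes $k$ distinct values $s_j$. Index both families by $\mathbb Z/k$ in cyclic order.

Let $\gamma_j$ be the label of $u\to r_j$ and $\delta_j$ the label of $s_j\to v$. The following lemma refines the description of 3-flipclasses in [EM, Section 7.1].

**Lemma 7.** *We have $k\le5$. If $k\ge4$, the labels of each path in $C$ form a tree on four letters, and $vu^{-1}$ is a 4-cycle. Moreover:*

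* *If $k\le3$, the $\gamma_j$ are linearly independent.*
* *If $k=4$, the relations among the $\gamma_j$ are generated by $\gamma_0+\gamma_2=\gamma_1+\gamma_3$.*
* *If $k=5$, the indices can be chosen so that $C$ uses the edges $r_j\to s_{j\pm2}$, the inequalities (2) hold, and the relations are generated by $\gamma_2=\gamma_0+\gamma_4$ and $\gamma_3=\gamma_0+\gamma_1$.*

*In each case the $\delta_j$ satisfy exactly the same relations.*

*Proof.* Let $U$ be the span of the labels of a path in $C$. By Lemma 5 it does not depend on the path.

Suppose that $\Gamma$ passes through $r_j$ and $f_1\Gamma$ through $r_{j+1}$. By (3), $\pi$ sends $y_1(\Gamma),y_2(\Gamma),y_3(\Gamma)$ to $\gamma_j,\gamma_{j+1},\gamma_{j-1}$, and it sends $y_3(f_1\Gamma)$ to $\gamma_{j+2}$. Hence any three consecutive $\gamma$'s span $U$, and
$$\gamma_{j+2}-\gamma_{j-1}=a(\Gamma)\,\gamma_j-a(f_1\Gamma)\,\gamma_{j+1}.\tag{5}$$

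If $\dim U=2$, we are in a coset of $S_2\times S_2$ or of $S_3$. Only the latter contains 3-paths. It contains four, so $k=2$.

Suppose that $\dim U=3$. Then $k\ge3$, and the relations among the $\gamma_j$ form a space of dimension $k-3$. For $k=4$, equation (5) shows that neighbouring coefficients of the unique relation are opposite. This proves the assertions on relations for $k\le4$. Those for the $\delta_j$ follow by the symmetry $x\mapsto xw_0$.

Let $k\ge4$. The three labels of a path form a forest on the letters they involve. If this forest were disconnected, $U$ would contain either three positive roots, or four of which three are dependent. Both are impossible, since the $\gamma_j$ are distinct and consecutive triples are independent. So the forest is a tree, $vu^{-1}$ is a 4-cycle, and we may work in $S_4$.

Let $k\ge5$. In $S_4$ there are $6-\ell(u)$ edges out of $u$ and $\ell(v)$ edges into $v$. Also $\ell(v)-\ell(u)$ is odd. So $(\ell(u),\ell(v))$ is $(0,5)$ or $(1,6)$. The assertions are invariant under the two symmetries of Section 2, and $4231$ is not a 4-cycle. We may therefore take $u=1234$ and $v=3421$. Consider the following elements.

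| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $r_j$ | 1324 | 1243 | 3214 | 1432 | 2134 |
| $\gamma_j$ | 23 | 34 | 13 | 24 | 12 |
| $s_j$ | 3412 | 2431 | 3124 | 1423 | 3241 |
| $\delta_j$ | 12 | 23 | 14 | 13 | 24 |

There are edges $r_j\to s_{j\pm2}$. The resulting ten paths are all the 3-paths from $u$ to $v$, since $v$ has only five incoming edges. The relations can be read from the table.

There are also edges $s_2\to r_2$ and $s_3\to r_3$. They give
$$r_0,r_4<s_2<r_2<s_0,s_4\qquad\text{and}\qquad r_1<s_3<r_3<s_1.$$
These inequalities come from directed paths, so they also hold in the original group. This proves (2). ∎

The relations for $k=5$ are invariant under $j\mapsto -j$. So **the marked flipgraph of $C$ determines all linear relations among the $\gamma_j$, and all linear relations among the $\delta_j$.** This is the only use of the marks.

## 4. The marked flipgraph determines the function $a$

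**Lemma 8.** *Let $F$ be a 4-flipclass and let $b:F\to\mathbb R$. Suppose that*
$$\sum_{\Gamma\in O}b(\Gamma)\alpha_1(\Gamma)=0,\qquad \sum_{\Gamma\in O'}b(\Gamma)\alpha_4(\Gamma)=0$$
*for every orbit $O$ of $f_1f_2$ and every orbit $O'$ of $f_3f_2$. Then $b=0$.*

*Proof.* Suppose that the support $S$ of $b$ is nonempty. Let $F$ run from $u$ to $v$, and put $g=vu^{-1}$. Take any $\Gamma\in S$, with transpositions $t_1,\dots,t_4$, so that $g=t_4t_3t_2t_1$.

On the orbit $O$ containing $\Gamma$, the first label runs once through the roots $\gamma_j$ of the flipclass of $\Gamma_{[1,3]}$. Hence:

$(*)$ *The first labels of the paths in $O\cap S$ are distinct and linearly dependent.*

By Lemma 7, $t_1,t_2,t_3$ form a tree on four letters, $t_4g$ is a 4-cycle, and all first labels in $O$ use only these four letters. Symmetrically, the last labels in $O'\cap S$ are distinct and dependent, where $O'\ni\Gamma$. So $t_2,t_3,t_4$ form a tree, and $gt_1$ is a 4-cycle.

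These conclusions hold for every path in $S$. Since $t_4$ shares a letter with the tree $t_1,t_2,t_3$, there are three cases.

*Case 1: five letters are involved, and $g$ is a 5-cycle.* Then $gt$ is a 4-cycle only for the five transpositions $t=(i\;g(i))$. Those avoiding a given one of the five letters form a path, so their roots are independent. This contradicts $(*)$.

In the remaining cases only four letters are involved, and we may work in $S_4$.

*Case 2: $g$ is a 3-cycle.* Then $gt$ is a 4-cycle only if $t$ moves the fixed letter of $g$. The three corresponding roots are independent, which contradicts $(*)$.

*Case 3: $g$ is a product of two disjoint transpositions.* Let $T$ consist of the four transpositions joining the two cycles of $g$. Every path in $S$ has $t_1,t_4\in T$.

Any three roots from $T$ are independent. By $(*)$, we can therefore change $t_1$ to any element of $T$ while keeping $t_4$ fixed and staying in $S$. Symmetrically we can change $t_4$. So all sixteen pairs $(t_1,t_4)\in T\times T$ occur in $F$.

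In particular, each $(i\,j)\in T$ with $i<j$ satisfies $u^{-1}(i)<u^{-1}(j)$ and $v^{-1}(i)>v^{-1}(j)$. Since $v^{-1}=u^{-1}g$ and $g$ permutes the pairs in $T$, it follows that $g(i)>g(j)$. The pair $1,3$ then excludes $g=(1\,2)(3\,4)$, and the pair $1,2$ excludes $g=(1\,3)(2\,4)$.

Thus $g=(1\,4)(2\,3)$ and $T=\{(1\,2),(1\,3),(2\,4),(3\,4)\}$. This forces $u(1)=1$ and $v(1)=4$. Some path in $F$ then has $x_1=(1\,3)u$, with first entry 3, and $x_3=(2\,4)v$, with first entry 2. But the first entry never decreases along an edge, a contradiction. ∎

**Proposition 9.** *For $h\ge3$, the marked flipgraph of an $h$-flipclass $F$ determines the function $a:F\to\mathbb R$.*

*Proof.* We induct on $h$.

*Length 3.* The roots $\gamma_j,\gamma_{j+1}$ are independent. So (5) determines $a$ from the relations in Lemma 7.

*Length 4.* We derive two families of linear conditions on $a$.

First let $O$ be an orbit of $f_1f_2$. Let $\gamma_j$ be the first labels of the corresponding flipclass of subpaths $\Gamma_{[1,3]}$. For $\Gamma\in O$, apply (4) to $f_2$ and then to $f_1$, and use (3). This gives
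$$\pi y_4(f_1f_2\Gamma)-\pi y_4(\Gamma)=a(\Gamma)\alpha_1(\Gamma)+\sum_j\kappa_j(\Gamma)\gamma_j.$$
Each $\kappa_j(\Gamma)$ is a signed sum of values of $a$ on 3-paths, prescribed by Lemma 6, and is therefore already known. Summing over $O$ yields
$$\sum_{\Gamma\in O}\Big(a(\Gamma)\alpha_1(\Gamma)+\sum_j\kappa_j(\Gamma)\gamma_j\Big)=0.\tag{6}$$

Next fix $\xi\in\mathbb R^n$, let permutations act by $x\varepsilon_i=\varepsilon_{x(i)}$, and put
$$\sigma_\Gamma=\sum_{i=1}^4\langle\alpha_i(\Gamma),x_{i-1}\xi\rangle\,e_i\in V_\Gamma.$$
The map $\pi$ sends the $i$-th term to $x_{i-1}\xi-x_i\xi$. So it sends the sum of terms $i$ and $i+1$ to $x_{i-1}\xi-x_{i+1}\xi$, which is unchanged by $f_i$. Hence $\sigma_{f_i\Gamma}$ is identified with $\sigma_\Gamma$.

Let $\sigma_k(\Gamma)$ be the coefficient of $y_k(\Gamma)$ in $\sigma_\Gamma$. Then $\sigma_4(\Gamma)=-\langle\alpha_4(\Gamma),v\xi\rangle$, where $v=x_4$. By (4),
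$$\sigma_1(\Gamma)-\sigma_1(f_3f_2\Gamma)=a(\Gamma)\,\sigma_4(\Gamma).$$
Sum this over an orbit $O'$ of $f_3f_2$. Since $\xi$ is arbitrary,
$$\sum_{\Gamma\in O'}a(\Gamma)\alpha_4(\Gamma)=0.\tag{7}$$

Each of (6) and (7) says that a certain vector of coefficients is a relation among the $\gamma_j$, or the $\delta_j$, of a 3-flipclass. By Lemma 7 they form a system of linear equations for $a|_F$ that depends only on the marked flipgraph. By Lemma 8 this system has only one solution.

*Length $h\ge5$.* Let $\mu_k(\Gamma)$ be the coefficient of $y_1(\Gamma)$ in $y_k(f_1\Gamma)$. By (4), $\mu_1=0$, $\mu_2=1$, and each $\mu_k$ with $k\ge3$ is a value of $a$ on a 3-path.

Since $h-2\ge3$, the flips $f_1$ and $f_{h-2}$ commute, and $f_{h-2}$ fixes $y_1$ and $y_2$. Compute the coefficient of $y_1(\Gamma)$ on both sides of
$$y_h(f_1f_{h-2}\Gamma)=y_h(f_{h-2}f_1\Gamma).$$
The result is
$$a(\Gamma)+\mu_h(f_{h-2}\Gamma)=\mu_h(\Gamma)+\sum_{k=2}^{h-1}A_k(f_1\Gamma)\,\mu_k(\Gamma).\tag{8}$$
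By Lemma 6(a), every term other than $a(\Gamma)$ involves only values of $a$ on shorter paths. ∎

## 5. Counting increasing paths

### The space $I_F$

Let $I_F$ be the space of families $w=(w_\Gamma)_{\Gamma\in F}$ of linear forms $w_\Gamma\in V_\Gamma^*$ that are compatible with all the identifications. Since the flipgraph is connected, $w$ is determined by any one $w_\Gamma$.

Put $w(\Gamma)=w_\Gamma(e_1)$. Then $w_\Gamma(y_j(\Gamma))=w(f_1\cdots f_{j-1}\Gamma)$. We may therefore regard $I_F$ as a subspace of $\mathbb R^F$. It consists of the functions that satisfy the equations (4), with each $y_j(\Gamma)$ replaced by $w(f_1\cdots f_{j-1}\Gamma)$. By Lemma 6 and Proposition 9, **the marked flipgraph determines $I_F\subseteq\mathbb R^F$.**

Call $w$ *positive* if $w(\Gamma)>0$ for all $\Gamma$. A linear form $\xi$ on $\mathbb R^n$ gives an element $\xi\circ\pi\in I_F$, which we call *ambient*. The height gives a positive ambient element $\rho$.

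For $h\ge2$, a *tail* of $F$ is an orbit $G$ of $\langle f_2,\dots,f_{h-1}\rangle$. Deleting the first edge makes it an $(h-1)$-flipclass. Each $w\in I_F$ takes a constant value $w(G)$ on $G$.

If $w(G)=0$, the forms $w_\Gamma$ with $\Gamma\in G$ descend to $V_\Gamma/\langle e_1\rangle$ and define an element $\partial_Gw\in I_G$. As a function on $G$,
$$(\partial_Gw)(\Gamma)=w_\Gamma(e_2)=w(f_1\Gamma).$$
So $\partial_G$ also depends only on the flipgraph.

### Walls

The following auxiliary notions do use the labels. The *slopes* of $w\in I_F$ along $\Gamma$ are
$$\theta_i(\Gamma,w)=w_\Gamma(e_i)/\operatorname{ht}\alpha_i(\Gamma).$$
Adding $t\rho$ to $w$ adds $t$ to every slope. Put
$$N_F(w)=\#\{\Gamma\in F:\theta_1<\cdots<\theta_h\},\qquad m_F(w)=\#\{\Gamma\in F:0<\theta_1<\cdots<\theta_h\}.$$

A *true wall* is a hyperplane $\theta_1(\Gamma,\cdot)=0$ in $I_F$. A *false wall* is a hyperplane $\theta_i(\Gamma,\cdot)=\theta_{i+1}(\Gamma,\cdot)$. The latter equation is nontrivial already on ambient elements, because consecutive labels are independent.

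False walls contain $\rho$ and true walls do not, so no wall is of both kinds. Different equations may define the same wall. The function $m_F$ is locally constant off the walls.

If $w=\xi\circ\pi$ is ambient and lies on no false wall, then
$$N_F(w)=c(F).\tag{9}$$
To see this, perturb $\xi$ slightly so that the ratios $\xi(\alpha)/\operatorname{ht}\alpha$ of the positive roots are distinct. The ratio of $\alpha+\beta$ lies between those of $\alpha$ and $\beta$. So the ratios define a reflection order, and $N_F(w)$ counts its increasing paths in $F$.

**Lemma 10.** *(a) Suppose that $w$ lies on a false wall $H$ and on no other wall. Then $m_F$ takes the same value on the two sides of $H$ near $w$.*

*(b) Equation (9) holds for every $w\in I_F$ that lies on no false wall.*

*Proof.* We prove both parts by induction on $h$. The case $h=1$ is trivial.

(a) Take $z\in I_F\setminus H$ and a small $\epsilon>0$. Every path counted by $m_F(w\pm\epsilon z)$ belongs to
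$$P=\{\Gamma:0<\theta_1(\Gamma,w)\le\cdots\le\theta_h(\Gamma,w)\}.$$
Suppose that $\theta_i(\Gamma,w)=\theta_{i+1}(\Gamma,w)=t$. Then $w-t\rho$ vanishes on $\langle e_i,e_{i+1}\rangle$. So $w$ has the same sequence of slopes along $f_i\Gamma$ as along $\Gamma$.

Thus $P$ splits into orbits under the flips at positions where two slopes are equal. Each orbit is a product $G_1\times\cdots\times G_d$ of flipclasses, one for each maximal run of equal slopes.

Fix such an orbit. Restricting $z$ to the coordinates of the $j$-th run gives an element $z_j\in I_{G_j}$. It does not depend on the other factors, since their flips do not affect these coordinates.

The element $z_j$ lies on no false wall of $G_j$. Indeed, the equation of such a wall defines a wall of $F$ through $w$. That wall must be $H$, and $z\notin H$.

The orbit contributes $\prod_jN_{G_j}(\pm z_j)$ to $m_F(w\pm\epsilon z)$. If $d\ge2$, both products equal $\prod_jc(G_j)$ by induction.

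If $d=1$, the orbit is $F$, and along any path all the equations $\theta_i=\theta_{i+1}$ define $H$. Hence $H=\mathbb R\rho$ and $\dim I_F=2$. The ambient elements form a subspace of dimension at least 2, so $z$ is ambient. Then $N_F(z)=N_F(-z)$ by (9).

(b) The positive elements form a convex open set that meets no true wall. Two of its points off the walls can be joined inside it by a path crossing one wall at a time. By (a), $m_F$ is constant on such points.

For large $t$, the element $w+t\rho$ is positive and $N_F(w)=m_F(w+t\rho)$. So $N_F$ is constant off the false walls, and (9) identifies the constant. ∎

**Proposition 11.** *Let $h\ge2$, and let $w\in I_F$ lie on no wall. For a positive $p\in I_F$ and a tail $G$, put*
$$w_G=\partial_G\Big(w-\frac{w(G)}{p(G)}\,p\Big).$$
*Suppose that $p$ avoids the finitely many hyperplanes $(H\cap H')+\mathbb Rw$, where $H\ne H'$ are walls. Then each $w_G$ lies on no wall of $G$, and*
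$$m_F(w)=\sum_{G:\ w(G)>0}m_G(w_G).\tag{10}$$

*Proof.* By the choice of $p$, each point of the line $w-tp$ lies on at most one wall. The point with $t=w(G)/p(G)$ lies on a true wall, and hence on no false wall. Along paths of $G$ its slopes therefore satisfy $\theta_2\ne\theta_1=0$ and $\theta_i\ne\theta_{i+1}$. This is the first assertion.

For large $t$ all first slopes of $w-tp$ are negative, so $m_F(w-tp)=0$. Now let $t$ decrease to $0$. By Lemma 10(a), crossing a false wall does not change $m_F$.

Suppose that we cross a true wall at the point $w^*$. The vectors $p$ and $\rho$ point to the same side of this wall. So the change in $m_F$ is
$$m_F(w^*+\epsilon\rho)-m_F(w^*-\epsilon\rho)=\#\{\Gamma:0=\theta_1(\Gamma,w^*)<\cdots<\theta_h(\Gamma,w^*)\}.$$
The right side equals $\sum_{G:\,w^*(G)=0}m_G(\partial_Gw^*)$. The wall belonging to $G$ is crossed at a positive $t$ exactly when $w(G)>0$. Adding the changes gives (10). ∎

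### The recipe, and the proof of Theorem 1

All the spaces $I_F$ and all walls are defined over $\mathbb Q$. Call a choice of an element of $I_F$ *generic* if its coordinates in a rational basis are linearly independent over the field generated by the coordinates of all earlier choices. Generic elements are dense, and they avoid every hyperplane defined over that field. This notion does not involve the labels.

Given the marked flipgraph of $F$, proceed as follows.

1. Compute $a$ on all subpaths of length at least 3. Use (5) in length 3, the system (6)–(7) in length 4, and the recursion (8) in greater lengths.
2. Use (4) to compute $I_F$ and the corresponding spaces for all iterated tails.
3. Define $M(F,w)$ recursively. For $h=1$, let it be $1$ if $w>0$ and $0$ otherwise. For $h\ge2$, choose a generic positive $p\in I_F$ and put
$$M(F,w)=\sum_{G:\ w(G)>0}M(G,w_G),\qquad w_G(\Gamma)=w(f_1\Gamma)-\frac{w(G)}{p(G)}\,p(f_1\Gamma).$$
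4. Output $M(F,w)$, starting from a generic positive $w\in I_F$.

The initial $w$ lies on no wall. By Proposition 11 and induction, the same holds at every stage of the recursion, and $M(F,w)=m_F(w)$. Since $w$ is positive, Lemma 10(b) gives $m_F(w)=N_F(w)=c(F)$.

Every step uses only the marked flipgraph. This proves Theorem 1. ∎

## 6. Consequences

**Proof of Corollary 2.** By (2), the elements $r_j$ and $s_j$ of a pentagon are always comparable, and the mark is determined by which of them is larger for each $j$. The pairing of $r_j$ with $s_j$ is intrinsic, since they correspond to opposite edges of the 10-cycle. Either hypothesis preserves these comparisons. So $\varphi$ preserves marks, and Theorem 1 applies.

For descent sets, let $D\subseteq\{1,\dots,h-1\}$. Each orbit of $\langle f_i:i\notin D\rangle$ is a product $G_1\times\cdots\times G_d$ of flipclasses. It contains $\prod_jc(G_j)$ paths whose descent set is contained in $D$. By Theorem 1, $\varphi$ preserves these products. Inclusion–exclusion finishes the proof. ∎

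**Proof of Corollary 3.** (a) A poset isomorphism of intervals in finite Coxeter groups is an isomorphism of their directed Bruhat graphs [D1, Proposition 3.3]. It therefore commutes with flips, and Corollary 2(b) applies.

(b) If there are no $h$-paths, both coefficients vanish. Otherwise $u$ and $v$ are the unique source and sink of $B_h(u,v)$. The $h$-paths between them in this graph are all the $h$-paths from $u$ to $v$. The flip $f_i\Gamma$ is the unique such path differing from $\Gamma$ exactly in $x_i$. So the isomorphism matches the flipclasses and preserves relative lengths. Apply Corollary 2(a) and equation (1). ∎

**Proof of Proposition 4.** We use a flipclass version of the standard inversion identity for $\widetilde R$-polynomials. For $0\le i\le h$, let $U_i$ be the number of paths in $F$ whose first $i$ labels increase and whose last $h-i$ labels decrease.

A path counted by some $U_i$ has labels that rise to a peak, at position $j$ say, and then fall. It is counted exactly for $i=j-1$ and $i=j$. Hence $\sum_i(-1)^iU_i=0$.

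The reverse of a reflection order is a reflection order, so $U_0=U_h=c(F)$. For $0<i<h$ we likewise have $U_i=\sum c(G_1)c(G_2)$, summed over the orbits $G_1\times G_2$ of $\langle f_j:j\ne i\rangle$. For even $h$ we obtain
$$2c(F)=\sum_{i=1}^{h-1}(-1)^{i-1}U_i.$$
A combinatorial isomorphism of $F$ restricts to combinatorial isomorphisms of the shorter flipclasses $G_1$ and $G_2$. By hypothesis it therefore preserves the right side. ∎
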